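\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\pe}{\overline{p}_e}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\rb}{\overline{r}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\Xv}{\boldsymbol{X}}
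\newcommand{\Yv}{\boldsymbol{Y}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Mismatched Decoding: Exact Asymptotics of Cost-Constrained and Constant-Composition Random Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The average error probability of cost-constrained random coding over a discrete memoryless channel with a given decoding metric is determined to within a factor $1+o(1)$. The result covers fixed and varying rates, and needs no lattice or non-singularity assumption. For the i.i.d.\ and constant-composition ensembles it holds for every channel and every metric. For general cost windows it holds whenever the dual expression for the achievable rate has a maximizer, and an example shows that this condition cannot be dropped. The power of the block length in the prefactor is given by a simple formula, which does not involve the number of costs. In particular, for positive metrics above the critical rate, the prefactor $n^{L(1+\rho)/2}$ of Scarlett, Martinez and Guill\'en i F\`abregas for $L$ costs is replaced by the true order $n^{-(1+\rho)/2}$, and their third-order term $-\frac L2\log n$ by $+\frac12\log n$. Two auxiliary costs are shown to match constant-composition coding up to a constant factor in the error probability, and one cost is shown to be insufficient in general.
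\end{abstract}

\section{Introduction}

When the decoder is tied to a fixed metric, the choice of random-coding ensemble affects even the achievable rate \cite{CK,Hui,KS,Survey}. Scarlett, Martinez and Guill\'en i F\`abregas \cite{SMG} introduced an ensemble with $L$ auxiliary costs, which contains the i.i.d.\ and constant-composition ensembles. They found its error exponent and an achievable second-order rate. Their bounds for this ensemble carry a polynomial factor whose degree grows with $L$. Their saddlepoint approximations are far more precise, but they apply only to i.i.d.\ coding, and they approximate upper bounds on the error probability.

The goal of this paper is to find the asymptotics of the error probability itself for the cost-constrained ensemble, at all rates.

\subsection{System Setup}

We consider a channel $W(y|x)$ with finite alphabets $\Xc$ and $\Yc$, used $n$ times without memory, and a metric $q(x,y)\ge0$. One of $M$ codewords is sent, each with equal probability. The decoder selects a codeword maximizing $\prod_j q(x_j,y_j)$, and breaks ties uniformly at random. The codewords are drawn independently, and $\pe(n,M)$ denotes the error probability averaged over the codebook.

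An input distribution $Q$ is fixed. After deleting unused symbols, both marginals of $Q\times W$ are positive. Let
\[
\Fc=\{(x,y):W(y|x)>0\},\qquad \Ec=\{(x,y):q(x,y)>0\},\qquad d=\log q\ \text{ on }\Ec .
\]
We assume $\Fc\subseteq\Ec$. Otherwise, for all the ensembles below, the transmitted codeword has metric zero with probability tending to one, and $\pe\to1$ as $n,M\to\infty$. We regard $\Ec$ as a bipartite graph on $\Xc\cup\Yc$.

\subsection{Notation}

For $v\in\RR^{\Ec}$ and a scalar or vector function $f$ we write $\ip fv=\sum_{x,y}f(x,y)v(x,y)$ and $v_Y(y)=\sum_xv(x,y)$. Vectors indexed by $\Fc$ are extended by zero. The relation $f_n\sim g_n$ means $f_n/g_n\to1$. The density of $N(0,\Sigma)$ on the range of $\Sigma$ is $\varphi_\Sigma$, and $\Qsf$ is the standard Gaussian tail function. The letters $c$ and $C$ denote positive constants that do not depend on $n$ or on the rate, and estimates are understood to hold for large $n$. Logarithms are natural.

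An integral over a closed subgroup of a Euclidean space, or over one of its cosets, is taken with respect to Haar measure. We normalize this measure so that large balls in the span of the group have asymptotically their Lebesgue volume. For example, each point of $h\ZZ$ has mass $h$.

\subsection{Overview of Previous Work}

For i.i.d.\ coding with maximum-likelihood (ML) decoding, the prefactor was studied by Dobrushin \cite{Dobrushin} for symmetric channels and by Gallager \cite{Gallager} below the critical rate. Altu\u{g} and Wagner \cite{AW} gave upper bounds of the correct order, and Honda \cite{Honda1,Honda2} obtained the exact asymptotics at every fixed rate below the mutual information. Under mismatch, \cite[Thm.~7]{SMG} gives an asymptotic upper bound for i.i.d.\ coding, assuming $\Ec=\Fc$ and a non-singularity condition.

The closest work on constrained ensembles is that of Font-Segura, Martinez and Guill\'en i F\`abregas \cite{FS1,FS2}, who derived saddlepoint approximations for cost-constrained coding in the matched setting. For the binary symmetric channel they found that constant-composition coding has the same polynomial decay as i.i.d.\ coding, with a different constant. At a fixed error probability, \cite{Third} gives an achievable third-order term for constant-composition codes. It is at most $\frac12\log n$, with losses related to feasibility decoding and to sum channels, and converses are given under further conditions. For these ensembles under mismatched decoding, we know of no earlier determination of the power of $n$ in the prefactor.

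Several of our tools come from these works. The change of measure for the pairwise error probability follows \cite[Sec.~3.4.5]{Polyanskiy} and \cite{SMG}. The exact treatment of ties, the quadratic correction to the pairwise probability, and the use of equidistribution appear in \cite{Honda1,Honda2} for i.i.d.\ coding with ML decoding. Lemma~\ref{lem:dither} is a form of Kronecker's theorem, and takes the place of local limit theorems such as that of Stone \cite{Stone}.

\subsection{Contributions}

\begin{enumerate}
\item In Section~\ref{sec:order}, we determine $\pe$ up to a constant factor along every sequence of rates. This refines \cite[Thms.~2--4]{SMG}, which concern the exponent.
\item In Section~\ref{sec:third}, we improve the third-order term in \cite[Thm.~5]{SMG} and give a matching ensemble converse.
\item In Section~\ref{sec:saddle}, we prove our main result, an approximation whose ratio to $\pe$ tends to one. It extends the saddlepoint analysis of \cite[Thms.~6--7]{SMG} from i.i.d.\ to cost-constrained coding, and from bounds to the error probability. Closed forms are given at fixed rates.
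\end{enumerate}

\section{Random-Coding Ensembles}\label{sec:ens}

Fix costs $a=(a_1,\dots,a_L)$ on $\Xc$, centered so that $\EE_Q[a(X)]=0$, and let $L_0$ be the dimension of their linear span. For each $n$, let the window $\Bc_n\subseteq[-\delta,\delta]^L$ be a product of closed intervals, which may be single points. The codeword distribution is
\begin{equation}\label{eq:ens}
P_{\Xv}(\xv)=\frac1{\mu_n}\prod_{j=1}^nQ(x_j)\,\one\Big\{\sum_{j=1}^na(x_j)\in\Bc_n\Big\},
\end{equation}
where $\mu_n$ normalizes. We assume throughout that $\mu_n\ge cn^{-L_0/2}$. The ensemble of \cite{SMG} has $\Bc_n=[-\delta,\delta]^L$, and satisfies this assumption when $\delta$ is large enough \cite[proof of Prop.~1]{SMG}. The i.i.d.\ ensemble is the case $L=0$. The constant-composition ensemble, with a type within $O(1/n)$ of $Q$, is obtained by taking the centered indicators of $|\Xc|-1$ input symbols as costs and a single point as $\Bc_n$.

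\subsection{Regularity}

A pair of distributions $(P,\Pt)$, on $\Fc$ and $\Ec$ respectively, is \emph{feasible} if
\[
\Pt_Y=P_Y,\qquad \ip aP=\ip a\Pt=0,\qquad \ip d{\Pt-P}\ge0 .
\]
The exponent of \cite[Thms.~2--3]{SMG} is $E_r(R)=\max_{\rho\in[0,1]}E_0(\rho)-\rho R$, where
\begin{equation}\label{eq:E0}
E_0(\rho)=\min_{(P,\Pt)\text{ feasible}}D(P\|Q\times W)+\rho D(\Pt\|Q\times P_Y).
\end{equation}
At $\rho=0$, the minimizer is understood to be $P=Q\times W$ together with the feasible $\Pt$ that minimizes the second divergence.

We call the ensemble \emph{regular} if some feasible pair $(Q\times W,\Pt)$ has $\Pt>0$ on all of $\Ec$. This is automatic if $\Ec=\Fc$. More generally, it holds if the dual expression for the rate,
\[
\sup_{s\ge0,\ \rb\in\RR^L}\EE\bigg[\log\frac{q(X,Y)^se^{\rb\cdot a(X)}}{\sum_{x:(x,Y)\in\Ec}Q(x)q(x,Y)^se^{\rb\cdot a(x)}}\bigg],
\]
has a maximizer, since the first-order conditions then provide such a $\Pt$. For the two classical ensembles, regularity is no restriction at all.

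\begin{prop}\label{prop:reduce}
Suppose that $L=0$ or that each $\Bc_n$ is a single point. Let $\Sc$ be the union of the supports of all $\Pt$ for which $(Q\times W,\Pt)$ is feasible. Setting $q$ to zero outside $\Sc$ leaves $\pe(n,M)$ unchanged and makes the ensemble regular.
\end{prop}
\begin{IEEEproof}
Clearly $\Fc\subseteq\Sc$, and an average of finitely many such $\Pt$ has support $\Sc$. Let $N$ and $\overline N$ count the symbol pairs that the output forms with the transmitted codeword and with a codeword that ties or beats it. The two codewords have equal costs, so $(Q\times W,\,Q\times W+\eta(\overline N-N))$ is feasible for small $\eta>0$. Thus $\overline N$ is supported on $\Sc$. The change therefore affects only codewords that already lose to the transmitted one.
\end{IEEEproof}

From now on we assume regularity. For i.i.d.\ and constant-composition coding, $q$ and $\Ec$ refer to the metric after this reduction.

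\subsection{Tilted Distributions}

We call the ensemble \emph{singular} if $d(x,y)=\theta\cdot a(x)+b(y)$ on $\Ec$ for some vector $\theta$ and function $b$.

\begin{lem}\label{lem:tilt}
For each $\rho\in[0,1]$, the minimizer $(P,\Pt)$ in \eqref{eq:E0} is unique, with supports $\Fc$ and $\Ec$. Put $i(x,y)=\log(\Pt(x|y)/Q(x))$. The minimizer is characterized among feasible pairs by the existence of $s\ge0$, $r,\rb\in\RR^L$ and $b(\cdot)$ such that
\begin{align}
i(x,y)&=s\,d(x,y)+\rb\cdot a(x)-b(y)\ \text{ on }\Ec,\qquad s\ip d{\Pt-P}=0,\label{eq:kkt1}\\
P(x,y)&\propto Q(x)W(y|x)e^{-\rho i(x,y)+r\cdot a(x)} .\label{eq:kkt2}
\end{align}
The constant of proportionality is $e^{E_0(\rho)}$, and $E_0'(\rho)=\ip iP$. All of these quantities can be chosen continuous in $\rho$, with $s=0$ in the singular case. Finally, let
\[
c_2=\min_\theta\var_P[\,i(X,Y)-\theta\cdot a(X)].
\]
Either $c_2>0$ for all $\rho$ and $E_0$ is strictly concave, or $c_2=0$ for all $\rho$ and $(P,\Pt)$ does not depend on $\rho$.
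\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:tilt}.
\end{IEEEproof}

We put $I=E_0'(0)$ and $\Rcr=E_0'(1)$. Thus $I$ is the generalized mutual information for i.i.d.\ coding, and the LM rate for constant-composition coding. Given a rate $R$, all parameters are evaluated at a maximizer $\rho$ of $E_0(\rho)-\rho R$, unless stated otherwise. The quantity $c_1=R-E_0'(\rho)$ can be positive only if $\rho=0$, and negative only if $\rho=1$.

Let $\beta$ be the dimension of the space of functions in the span of the costs that are constant on each connected component of $\Ec$. Then $\beta=0$ for i.i.d.\ coding, and also whenever $\Ec$ is connected. For constant-composition coding, $\beta+1$ is the number of components. We define
\begin{equation}\label{eq:kn}
k_n=\frac{n^{\beta/2}}{1+s\sqrt n},\qquad \gamma=\one\{s>0\}-\beta .
\end{equation}

\subsection{An Expression for the Error Probability}

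Let $N$ be the vector of joint symbol counts of the transmitted and received sequences $(\Xv,\Yv)$. Given $(\Xv,\Yv)$, let $p_t$ be the probability that an independent codeword beats $\Xv$, plus $t$ times the probability that it ties. Breaking ties by independent uniform labels gives
\begin{equation}\label{eq:exact}
\pe(n,M)=\EE\int_0^1\big(1-(1-p_t)^{M-1}\big)\,dt .
\end{equation}

For $v\in\RR^\Ec$ put $A(v)=\ip av$, $J(v)=nR-\ip iv$ and $T_1v=(\ip dv,\ip av)$. The arguments of $A$ and $J$ are omitted when clear. For $u=(u_0,u')\in\RR\times\RR^L$, let
\[
\chi_t(u,A)=e^{-su_0-\rb\cdot u'}\big(\one\{u_0>0\}+t\one\{u_0=0\}\big)\one\{A+u'\in\Bc_n\}.
\]
Given $\Yv$, draw a sequence from $\prod_j\Pt(\cdot|Y_j)$, let $\overline N$ be its joint counts with $\Yv$, and put $\Delta=\overline N-N$. Define
\begin{align}
\kappa_t(N)&=\mu_n^{-1}\,\EE[\chi_t(T_1\Delta,A(N))\,|\,N],\label{eq:kappa}\\
f(N)&=\one\{A\in\Bc_n\}\,e^{-\rho J-r\cdot A}\int_0^1\big(1-\exp(-e^J\kappa_t(N))\big)\,dt .\label{eq:f}
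\end{align}

\begin{prop}\label{prop:com}
We have $p_t=e^{-\ip iN}\kappa_t(N)$. If $M_n\to\infty$ and $M_n\sim e^{nR_n}$, then
\begin{equation}\label{eq:com}
\pe(n,M_n)\sim\mu_n^{-1}e^{-nE_r(R_n)}\,\EE_P[f(N)],
\end{equation}
where under $\EE_P$ the vector $N$ is multinomial with parameters $(n,P)$.
\end{prop}
\begin{IEEEproof}
A codeword that forms a pair outside $\Ec$ loses. On $\Ec$ we have $Q(x)=\Pt(x|y)e^{-i(x,y)}$. Since $\Delta_Y=0$, \eqref{eq:kkt1} gives $\ip i\Delta=s\ip d\Delta+\rb\cdot\ip a\Delta$, which proves the first claim. Next, $1-(1-p)^{M_n-1}\sim1-\exp(-e^{nR_n}p)$ uniformly in $p\in(0,1]$, as is seen by separating the cases $p\le M_n^{-1/2}$ and $p>M_n^{-1/2}$. Substitute this in \eqref{eq:exact}, and change measure from $Q\times W$ to $P$ using \eqref{eq:kkt2}.
\end{IEEEproof}

\section{Error Exponents and Prefactors}\label{sec:order}

\subsection{Cost-Constrained Ensemble}

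\begin{thm}\label{thm:order}
Consider a regular ensemble, and let $M_n\to\infty$ with $M_n\sim e^{nR_n}$. If $c_2>0$, then
\begin{equation}\label{eq:order}
\pe(n,M_n)=\Theta\bigg(\frac{k_n^{\rho}}{1+\rho(1-\rho)\sqrt n}\;e^{-nE_r(R_n)}\bigg),
\end{equation}
where $\rho$ and $s$ are evaluated at $R_n$. If $c_2=0$, then $\pe(n,M_n)=\Theta(\min\{1,k_ne^{n(R_n-I)}\})$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:order}.
\end{IEEEproof}

At a fixed rate with $c_2>0$, the prefactor in \eqref{eq:order} has order
\[
n^{-\gamma/2}\quad(0<R\le\Rcr),\qquad\qquad n^{-(1+\gamma\rho)/2}\quad(\Rcr<R<I).
\]
Suppose that $\Ec=\Xc\times\Yc$ and $c_2>0$. Then $\beta=0$. Also $s>0$, since $s=0$ would force $\Pt=Q\times P_Y$ and hence $i=0$. Thus $\gamma=1$, whatever the costs. By comparison, the prefactor in \cite[Sec.~III-A]{SMG} is $\mu_n^{-(1+\rho)}$, which has order $n^{L(1+\rho)/2}$ for linearly independent costs.

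The following example shows that regularity cannot be dropped for windows containing several cost values. Take the noiseless binary channel, $q(x,y)=e^{xy}$, uniform $Q$, $a(x)=x-\frac12$, and $\Bc_n=[-\delta,\delta]$ with $\delta$ a positive integer. No codeword beats the transmitted $\xv$, and $\overline{\xv}$ ties exactly when $\overline{\xv}\ge\xv$ in every coordinate. The largest and smallest admissible weights differ by $j=2\delta$ for even $n$, and by $j=2\delta-1$ for odd $n$. There are $\Theta(2^n/\sqrt n)$ admissible sequences. Those of the smallest weight form a positive fraction and tie with $\Theta(n^j)$ sequences, and none ties with more. For $0<R<\log2$, \eqref{eq:exact} gives
\[
\pe=\Theta\big(n^{j+1/2}e^{-n(\log2-R)}\big).
\]
The power can thus be made arbitrarily large, and it depends on the parity of $n$.

\subsection{Number of Auxiliary Costs Required}

\begin{cor}\label{cor:costs}
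Suppose that the constant-composition ensemble is regular for the given metric, with $c_2>0$. Fix $R\in(0,I)$, and form the two functions $a_1^*=r\cdot a$ and $a_2^*=\rb\cdot a$ from its parameters at $R$.
\begin{enumerate}
\item The ensemble with costs $(a_1^*,a_2^*)$ has an error probability at most a constant times that of constant-composition coding.
\item Suppose also that $\Ec$ is connected and that the constant-composition ensemble is not singular. Then an ensemble attains the constant-composition exponent at $R$ if and only if the span of its costs contains $a_1^*$ and $a_2^*$.
\end{enumerate}
\end{cor}
\begin{IEEEproof}
Every ensemble has at least the feasible pairs of the constant-composition ensemble. It is therefore regular, and its function $E_0$ is no larger. If its costs span a space containing $a_1^*$ and $a_2^*$, then the constant-composition minimizer satisfies \eqref{eq:kkt1}--\eqref{eq:kkt2} for it. The values $E_0(\rho)$ and $E_0'(\rho)$ then agree, and so do the exponents. Neither $c_2$ nor $s$ is smaller than for constant-composition coding, and $\beta$ is no larger. Part 1 follows from \eqref{eq:order}.

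Conversely, equal exponents force the two functions $E_0$ to agree at the constant-composition maximizer $\rho>0$. The minimizers then coincide by uniqueness. Under the hypotheses of part 2, $i$ determines $s$ and the centered function $\rb\cdot a$ in \eqref{eq:kkt1}, and \eqref{eq:kkt2} then determines $r\cdot a$.
\end{IEEEproof}

Two costs can indeed be necessary. Let $|\Xc|\ge3$ and $W>0$, let $Q$ fail to achieve capacity, and take $q(x,y)=W(y|x)e^{\alpha(x)}$ with $\alpha$ centered. The constant-composition minimizer does not depend on $\alpha$. Since $P_X=Q$, \eqref{eq:kkt2} gives
\[
a_1^*(x)=\rho\big(D(W(\cdot|x)\|(Q\times W)_Y)-I\big)+o(\rho),
\]
which is not identically zero for small $\rho>0$. Changing $\alpha$ leaves $a_1^*$ fixed and shifts $a_2^*$ by $-s\alpha$, where $s>0$. A suitable $\alpha$ makes the two functions linearly independent.

\section{Third-Order Coding Rates}\label{sec:third}

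In this section all parameters are evaluated at $\rho=0$, and we write $V=c_2$. Let $M(n,\epsilon)$ be the largest $M$ with $\pe(n,M)\le\epsilon$, and let $\overline\imath(x)=\sum_yW(y|x)i(x,y)$.

\begin{thm}\label{thm:third}
Consider a regular ensemble with $V>0$. Suppose that either $L=0$, or $\overline\imath-I$ lies in the span of the costs. Then for $\epsilon\in(0,1)$,
\begin{equation}\label{eq:third}
\log M(n,\epsilon)\ge nI-\sqrt{nV}\,\Qsf^{-1}(\epsilon)+\frac\gamma2\log n+O(1).
\end{equation}
Equality holds if the differences $a(x)-a(x')$ generate a discrete group. It also holds if $\Ec$ is connected and the ensemble is not singular.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:third}.
\end{IEEEproof}

Thus \eqref{eq:third} is an equality for i.i.d.\ and constant-composition coding, for every channel and metric with $V>0$. In the latter case $V=\EE[\var[i(X,Y)|X]]$, and $\gamma$ decreases by one for each additional component of $\Ec$. Losses of this kind were found in the matched setting in \cite{Third}.

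The theorem also applies to the two costs of \cite[Thm.~5]{SMG}, formed from a maximizer of the dual expression for the LM rate. For these costs, $I$ and $V$ take their constant-composition values. When $\Ec$ is connected and $s>0$, the third-order term is exactly $\frac12\log n$, in place of the term $-\log n$ given in \cite[Sec.~IV-B]{SMG}.

\section{Saddlepoint Approximations}\label{sec:saddle}

\subsection{Preliminary Definitions}

The vector $\Delta$, and the differences of count vectors $N$, lie respectively in the lattices $\Lambda_1=\Vc_1\cap\ZZ^\Ec$ and $\Lambda_2=\Vc_2\cap\ZZ^\Fc$, where
\[
\Vc_1=\{v\in\RR^\Ec:v_Y=0\},\qquad \Vc_2=\Big\{v\in\RR^\Fc:\sum_{x,y}v(x,y)=0\Big\}.
\]
The conditional mean of $\Delta$ is $m(N)$, where $m(v)(x,y)=v_Y(y)\Pt(x|y)-v(x,y)$. Put
\[
\Sigma_1=\sum_yP_Y(y)\,\cov_{\Pt(\cdot|y)}\big[(d(X,y),a(X))\big],\qquad \Sigma_2=\mathrm{diag}(P)-PP^{T}.
\]

Two closed groups describe the arithmetic of the problem. The first is $\Gc=\overline{T_1\Lambda_1}\subseteq\RR^{1+L}$, the closure of the group generated by the changes in metric and cost when one input symbol is replaced by another. For the second, suppose that $\rho\to\rho^*$ as $n\to\infty$, and let $i^*$ be the function $i$ at $\rho^*$. Put $T_2v=(\ip{i^*}v,\ip av)$ on $\Vc_2$, and $\Hc_2=\overline{\Lambda_2+\ker T_2}$. Let $\Hc_{2,n}$ be the coset of $\Hc_2$ containing the integer vectors with sum $n$. We define
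\begin{equation}\label{eq:khat}
\hat\kappa_t(v)=\mu_n^{-1}\int_{\Gc}\chi_t(u,A(v))\,\varphi_{n\Sigma_1}(u-T_1m(v))\,du ,
\end{equation}
and let $\hat f(v)$ be given by \eqref{eq:f} with $\hat\kappa_t(v)$ in place of $\kappa_t(N)$.

\subsection{Main Result}

\begin{thm}\label{thm:main}
Consider a regular ensemble. Let $M_n\to\infty$ with $M_n\sim e^{nR_n}$, and suppose that the corresponding values of $\rho$ converge. Then
\begin{equation}\label{eq:main}
\pe(n,M_n)\sim\mu_n^{-1}e^{-nE_r(R_n)}\int_{\Hc_{2,n}}\hat f(v)\,\varphi_{n\Sigma_2}(v-nP)\,dv .
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The convergence of $\rho$ serves only to specify $\Hc_2$. It holds along a subsequence of any sequence of rates, and when $c_2>0$ it holds whenever $R_n$ converges. The theorem thus covers fixed rates, rates approaching $\Rcr$ or $I$ at any speed, and the transition $s\to0$. The integrals have dimensions independent of $n$.

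\subsection{Closed Forms}

Let $\Ac=\overline{\ip a{\Lambda_2}}$. Below, $\int_{\Bc_n}\cdot\,dA$ is taken over the part of $\Bc_n$ in the coset of $\Ac$ that contains the values of $\sum_ja(x_j)$. Let $Z$ have distribution $N(0,\Sigma_2)$, let $\Sigma_1^+$ be the pseudoinverse of $\Sigma_1$, and put
\[
\psi_t(A)=\int_\Gc\chi_t(u,A)\,du,\qquad \Psi(z)=(T_1m(z))^T\Sigma_1^{+}(T_1m(z)),\qquad
\overline k_n=\frac{\varphi_{n\Sigma_1}(0)}{\mu_n},\qquad \nu_n=\frac{\varphi_{n\cov_P[a]}(0)}{\mu_n}.
\]
We say that $i$ is \emph{non-lattice} if no function $\theta_0i+\theta\cdot a$ with $\theta_0\ne0$ is constant modulo one on $\Fc$.

\begin{cor}\label{cor:closed}
Let $R_n\to R>0$ in Theorem~\ref{thm:main}. Suppose that $s>0$ at $R$, or that the ensemble is singular.
\begin{enumerate}
\item If $\Rcr<R<I$ and $i$ is non-lattice at $R$, then
\begin{equation}\label{eq:above}
\pe\sim\frac{\zeta\,\Gamma(1-\rho)}{\rho\sqrt{2\pi nc_2}}\;\overline k_n^{\,\rho}\,\nu_n\,e^{-nE_r(R_n)}\int_{\Bc_n}\!\int_0^1e^{-r\cdot A}\psi_t(A)^\rho\,dt\,dA,
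\end{equation}
where $\zeta=\EE[e^{-\rho\Psi(Z)/2}\,|\,\ip aZ=0,\ \ip iZ=0]$.
\item If $R<\Rcr$, then
\begin{equation}\label{eq:below}
\pe\sim\zeta'\,\overline k_n\,\nu_n\,e^{-nE_r(R_n)}\int_{\Bc_n}e^{-r\cdot A}\psi_{1/2}(A)\,dA,
\end{equation}
where $\zeta'=\EE[e^{-\Psi(Z)/2}\,|\,\ip aZ=0]$.
\end{enumerate}
In both cases, $\mu_n\sim\varphi_{n\cov_Q[a]}(0)\int_{\Bc_n}dA$.
\end{cor}
\begin{IEEEproof}
See Appendix~\ref{app:closed}.
\end{IEEEproof}

The constants $\zeta$ and $\zeta'$ are Gaussian integrals. For instance, $\zeta=\det(\mathrm{Id}+\rho\Sigma'\Psi)^{-1/2}$, where $\Sigma'$ is the conditional covariance of $Z$ and $\Psi$ is read as a matrix. For $L=0$ and $q=W$, \eqref{eq:above} and \eqref{eq:below} reduce to the corresponding formulas in \cite{Honda2}.

Consider constant-composition coding with $nQ$ integer, $\Ec$ connected and $s>0$. Here $\Bc_n=\{0\}$ and $\nu_n\to1$. If the alternating sums of $d$ around the cycles of $\Ec$ generate a group $h\ZZ$, then $\psi_t(0)=h\big(t+(e^{sh}-1)^{-1}\big)$. Otherwise $\psi_t(0)=1/s$. Let $\sigma^2$ be the minimum of $\EE_{\Pt}[(d(X,Y)-\alpha(X)-b(Y))^2]$ over functions $\alpha$ and $b$. Let $\tau_1,\tau_2,\dots$ be the singular values of the matrix $\Pt(x,y)/\sqrt{Q(x)P_Y(y)}$, omitting the largest. Taking a Schur complement gives $\det\Sigma_1=\sigma^2\prod_j(1-\tau_j^2)\det\cov_Q[a]$, so \eqref{eq:above} becomes
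\[
\pe\sim\frac{\zeta\,\Gamma(1-\rho)\int_0^1\psi_t(0)^\rho\,dt}{\rho\sqrt{2\pi nc_2}\,\big(2\pi n\sigma^2\prod_j(1-\tau_j^2)\big)^{\rho/2}}\;e^{-nE_r(R_n)} .
\]

\section{Discussion and Conclusion}

We have determined the error probability of i.i.d.\ and constant-composition random coding to within a factor $1+o(1)$ for every discrete memoryless channel and every metric, and that of cost-constrained coding under a regularity condition. Auxiliary costs carry no polynomial penalty unless they are tied to distinct components of the graph of the metric. An input constraint can be included as a cost with window $[-\delta,0]$.

Our lower bounds concern the ensemble average, and are not converses for arbitrary codes. We have not treated infinite alphabets. We have also given no general formula for irregular ensembles whose windows contain several cost values, where the example of Section~\ref{sec:order} rules out a single power law.

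\appendix

\subsection{Proof of Lemma~\ref{lem:tilt}}\label{app:tilt}

The feasible pairs form a compact polytope, on which both divergences are continuous and convex. The first is strictly convex in $P$, and the second is strictly convex in $\Pt$ for fixed $P$. This gives uniqueness.

Suppose that $P$ vanished somewhere on $\Fc$. In the direction of the feasible pair $(Q\times W,Q\times W)$, the first divergence would have derivative $-\infty$, while the derivative of the second is bounded above by convexity. So $P>0$ on $\Fc$. Let $(Q\times W,\Pt^\circ)$ witness regularity. For small $\eta>0$, the pair $(P,P+\eta(\Pt^\circ-Q\times W))$ is feasible and its second member is positive on $\Ec$. The same argument now gives $\Pt>0$ on $\Ec$.

The constraints are linear, so the Karush--Kuhn--Tucker conditions are necessary and sufficient. Write the second divergence as $D(\Pt\|Q\times\Pt_Y)$, whose gradient is $i$, and write the cost constraints as $\ip aP=0$ and $\ip a{\Pt-P}=0$. The conditions are then \eqref{eq:kkt1}--\eqref{eq:kkt2}. At $\rho=0$, we apply them to the minimization over $\Pt$ and take $r=0$. By \eqref{eq:kkt1}, $D(\Pt\|Q\times P_Y)=\ip i\Pt=\ip iP$. Substituting \eqref{eq:kkt2} into \eqref{eq:E0} then identifies the constant of proportionality.

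Continuity of $(P,\Pt)$ at $\rho>0$ follows from compactness and uniqueness. Write $(P_\rho,\Pt_\rho)$ for the minimizer at $\rho$. As $\rho\to0$ we have $P_\rho\to P_0$, and $(P_\rho,\Pt_0+P_\rho-P_0)$ is eventually feasible. Every limit point of $\Pt_\rho$ is therefore optimal at $\rho=0$, and equals $\Pt_0$. In the singular case the term $sd$ can be absorbed into the other terms of \eqref{eq:kkt1}. Otherwise $s$ is a linear function of $i$. Choosing $r$ and $\rb$ of least norm makes them continuous too. The concave function $E_0$ has the continuous supergradient $\ip iP$, which is thus its derivative.

If $c_2=0$ at some $\rho$, then $i$ and $\log(P/(Q\times W))$ are affine functions of $a$ on $\Fc$. Hence $D(P\|Q\times W)+D(Q\times W\|P)=0$, and the same pair satisfies \eqref{eq:kkt1}--\eqref{eq:kkt2} for every $\rho$. If $E_0$ is affine on an interval, then two different values of $\rho$ have the same minimizer. Comparing \eqref{eq:kkt2} at these values gives $c_2=0$.

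\subsection{Lattice and Gaussian Estimates}\label{app:tools}

\begin{lem}\label{lem:dither}
Let $\Lambda$ be a lattice spanning a space $\Vc$, and let $T$ be a linear map on $\Vc$. Let $\Hc=\overline{\Lambda+\ker T}$, and let the subspace $\Uc$ be its identity component. Fix $\eta>0$.
\begin{enumerate}
\item There is a bounded Borel set $\Dc\subseteq\Uc$ on which $|Tw|\le\eta$, such that every point of $\Hc$ is uniquely $v+w$ with $v\in\Lambda$ and $w\in\Dc$. Consequently, if $w$ is uniform on $\Dc$, then $\int_\Hc F(v)\,dv=\int_\Lambda\EE[F(v+w)]\,dv$ for $F\ge0$.
\item If $v_0\in\Hc$, $v\in\Vc$ and $|Tv-Tv_0|\le C_0$, then there is $v'\in\Lambda$ with $|v'-v|\le C(\eta,C_0)$ such that $Tv'-Tv_0$ lies in $T\Uc$ and has norm at most $\eta$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
For $k\in\ker T\subseteq\Uc$, the sets $k+\{e\in\Uc:|e|<1,\,|Te|<\eta\}$ are open in $\Hc$. Their images cover the compact group $\Hc/\Lambda$, since $\Lambda+\ker T$ is dense in $\Hc$. Take a finite subcover, and let $\Dc$ be a Borel set of coset representatives within its union. For part 2, choose a point of $v_0+\ker T\subseteq\Hc$ within distance $O(C_0)$ of $v$, and write it as $v'+w$.
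\end{IEEEproof}

The lemma extends to cosets by translation. Since $\Hc\supseteq\ker T$, we have $T\Hc=\overline{T\Lambda}$, with identity component $T\Uc$. Integrating out $\ker T$ maps a Gaussian density on $\Hc$ to the corresponding Gaussian density on $T\Hc$. We write $\Hc_1$ for the group obtained from $(\Lambda_1,T_1)$, and $\Hc_a$ for the group obtained from $\Lambda_2$ and $\ip a\cdot$. The identity components of $\Hc_1$, $\Hc_2$, $\Hc_a$ and $\Ac$ are denoted by $\Uc_1$, $\Uc_2$, $\Uc_a$ and $\Ac^\circ$.

\subsubsection{Multinomial probabilities}
Let $\ell_j=\dim\Vc_j$, and write $z=(v-nP)/\sqrt n$ for $v\in nP+\Vc_2$. The positive entries of $P$ and $\Pt$ are bounded away from zero, uniformly in $\rho$. Stirling's formula and Pinsker's inequality give, for count vectors $v$,
\begin{equation}\label{eq:stirling}
\PP_P[N=v]\le Cn^{-\ell_2/2}e^{-c|z|^2},\qquad \PP_P[N=v]\ge cn^{-\ell_2/2}e^{-C|z|^2}\ \text{ if }|z|\le n^{1/4}.
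\end{equation}
For bounded $z$, the law of $N$ has density $(1+o(1))\varphi_{n\Sigma_2}(v-nP)$ on its coset of $\Lambda_2$.

Given $N$ with $|z|\le n^{1/8}$, the vector $\overline N$ consists of independent multinomial blocks of size $\Theta(n)$. Hence $\Delta$ obeys \eqref{eq:stirling}, with $\ell_1$ and $(\Delta-m(N))/\sqrt n$ in place of $\ell_2$ and $z$. When $z$ is bounded, $\Delta$ also obeys the local approximation, with a covariance $n\widetilde\Sigma$ such that $T_1\widetilde\Sigma T_1^T=\Sigma_1$. Note that
\begin{equation}\label{eq:mean}
m(v)=n(\Pt-P)+\sqrt n\,m(z),\qquad J(v)=nc_1-\sqrt n\ip iz .
\end{equation}

\subsubsection{Envelopes}
Define
\[
\Phi(J)=e^{-\rho J}\min\{1,k_ne^J\},\qquad
\Pi_n=\begin{cases}k_n^\rho/(1+\rho(1-\rho)\sqrt n),&c_2>0,\\ \Phi(nc_1),&c_2=0.\end{cases}
\]
The function $\log\Phi$ is $1$-Lipschitz. It has slopes $1-\rho$ and $-\rho$ on the two sides of $J=-\log k_n=O(\log n)$, where $\Phi$ takes its maximum $k_n^\rho$. The sign conditions on $c_1$ give $\Phi(nc_1)\ge\min\{1,k_n\}$, so $\Pi_n\ge n^{-C}$ in both cases. If $c_2>0$, then for any fixed $c>0$,
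\begin{equation}\label{eq:Pi}
\int_\RR\Phi(nc_1+\sqrt n\,\xi)e^{-c\xi^2}d\xi=O(\Pi_n),\qquad \int_{-1}^1\Phi(nc_1+\sqrt n\,\xi)\,d\xi=\Omega(\Pi_n).
\end{equation}
The first bound uses $\Phi\le k_n^\rho$ and $\int\Phi=k_n^\rho/(\rho(1-\rho))$. For the second, if $c_1=0$, integrate within distance $\sqrt n/2$ of the maximum. If $c_1\ne0$, then $\rho\in\{0,1\}$, and the integrand equals $k_n^\rho$ on $[\frac12,1]$ or on $[-1,-\frac12]$.

An \emph{outer envelope} on $nP+\Vc_2$, and an \emph{inner envelope} on $\Vc_1$ with center $m$, are functions of the respective forms
\begin{align*}
\omega(v)&=Cn^{(L_0-\ell_2)/2}e^{-c|z|^2}\,\Phi(J)\,\one\{|A|\le C\},\\
\omega(\Delta)&=Cn^{(L_0-\ell_1)/2}e^{-c|\Delta-m|^2/n}\,e^{-su_0}\,\one\{u_0\ge-C,\ |u'|\le C\},\qquad u=T_1\Delta .
\end{align*}
Their \emph{sizes} are $\Pi_n$ and $k_n$ respectively. They have the following properties, where integrals are over a coset of a fixed closed subgroup spanning $\Vc_2$ or $\Vc_1$.
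\begin{enumerate}
\item[(E1)] Let $w$ range over a bounded set on which $\ip iw$ and $\ip aw$ (outer case), or $T_1w$ (inner case), have norm at most $C_0$. Then $\omega(\cdot)\le\omega'(\cdot+w)$ for large $n$, where the constants of the envelope $\omega'$ depend on the set only through $C_0$.
\item[(E2)] The integral of an envelope is at most $C$ times its size.
\item[(E3)] Fix a linear functional that does not vanish on the identity component of the group. The part of the integral where it lies in an interval of length $\eta$ is at most $C\eta$ times the size.
\item[(E4)] The part of the integral where $|z|>K$, or $|\Delta-m|>K\sqrt n$, is at most $Ce^{-cK^2}$ times the size.
\end{enumerate}
Property (E1) is immediate. By (E1) and averaging over unit balls, it suffices to check (E2) for Lebesgue measure. The map $\ip a\cdot$ has rank $L_0$ on $\Vc_2$. If $c_2>0$, then $J$ is a further independent coordinate and \eqref{eq:Pi} applies. If $c_2=0$, then $J=nc_1+O(1)$ on the support. On $\Vc_1$ the map $\ip a\cdot$ has rank $L_0-\beta$, which yields the factor $n^{\beta/2}$. In the non-singular case, $u_0$ is a further independent coordinate and contributes $O(1/(1+s\sqrt n))$. In the singular case $s=0$.

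For (E3), translate the slab along the identity component to obtain $\Omega(1/\eta)$ disjoint copies within unit distance, and apply (E1) and (E2). For (E4), use half of the Gaussian exponent. All four properties also hold with $\Phi\equiv1$ and size $1$. In particular, $\mu_n=\Theta(n^{-L_0/2})$.

\subsubsection{Interior cost values}
Call $A\in\Bc_n$ \emph{$\eta$-interior} if $A+u'\in\Bc_n$ for all $u'\in\Ac^\circ$ with $|u'|\le\eta$. If $A\in\Bc_n$ is not $\eta$-interior, then some coordinate that does not vanish on $\Ac^\circ=\ip a{\Uc_a}$ is within $\eta$ of an endpoint of its interval. Apply Lemma~\ref{lem:dither} for $\Hc_a$, followed by (E1) and (E3) with $\Phi\equiv1$. This shows that a codeword has such a cost with probability at most $C\eta$, for large $n$. Hence there is $\eta_0>0$ such that, for all large $n$, some count vector $N_0$ has an $\eta_0$-interior cost $A_0$.

\subsection{The Pairwise Error Probability}

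\begin{lem}\label{lem:inner}
We have $\hat\kappa_1(v)\le Ck_n$ whenever $A(v)\in\Bc_n$. The following hold uniformly over count vectors $N$ with $A\in\Bc_n$ and $|z|\le n^{1/8}$.
\begin{enumerate}
\item $\kappa_1(N)\le Ck_n$.
\item If $A$ is $\eta$-interior, then $\kappa_1(N)\ge c_\eta k_ne^{-C|z|^2}$. If $\Ec$ is connected and the ensemble is not singular, a bound of this form holds for all $A\in\Bc_n$.
\item For each fixed $K$, $\sup_t|\kappa_t(N)-\hat\kappa_t(N)|=o(k_n)$ uniformly over $|z|\le K$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Write \eqref{eq:kappa} as an integral over $\Lambda_1$, and \eqref{eq:khat} as an integral over $\Hc_1$. Both integrands are bounded by an inner envelope, so (E2) gives the upper bounds.

For part 2, put $\Delta_0=n(\Pt-P)$. Then $\ip a{\Delta_0}=0$, $\ip d{\Delta_0}\ge0$ and $s\ip d{\Delta_0}=0$. In the non-singular case, consider the points $v\in\Vc_1$ with
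\[
\ip av=0,\qquad |v-\Delta_0|\le C\sqrt n,\qquad C_\eta\le\ip d{v-\Delta_0}\le C_\eta+\frac{\sqrt n}{1+s\sqrt n}.
\]
They form a set of volume $\Omega(n^{(\ell_1-L_0)/2}k_n)$ in the kernel of $\ip a\cdot$. Apply Lemma~\ref{lem:dither}(2) to $\ip a\cdot$ on $\Lambda_1$, with $v_0=0$. Since $\ip a{\Lambda_1}\subseteq\Ac$, each such point is within a bounded distance of a lattice point with $u'\in\Ac^\circ$ and $|u'|\le\eta$. If $C_\eta$ is large enough, this lattice point has $u_0>0$, and $\chi_1$ is bounded below there. The number of lattice points obtained is at least a constant times the volume. By \eqref{eq:stirling} and \eqref{eq:mean}, each has probability at least $cn^{-\ell_1/2}e^{-C|z|^2}$. This gives the bound.

If $\Ec$ is connected, then $\ip a{\Lambda_1}=\ip a{\Lambda_2}$. The same argument then applies to every $A\in\Bc_n$, with $\eta=\eta_0$ and with $v_0\in\Lambda_1$ such that $\ip a{v_0}=A_0-A$.

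In the singular case, $s=0$ and $T_1$ has the same kernel as $\ip a\cdot$. We use the points of this kernel within $\sqrt n$ of $\Delta_0$, and apply Lemma~\ref{lem:dither}(2) to $T_1$. If $u_0$ vanishes on $\Uc_1$, take $v_0=0$, so that the lattice points have $u_0=0$. Otherwise take $v_0\in\Uc_1$ with $\ip d{v_0}>0$ and $|T_1v_0|\le\eta/2$, and a tolerance small enough that they have $u_0>0$. In either case $u'\in\Ac^\circ$ and $|u'|\le\eta$, and we conclude as before.

For part 3, fix $\eta$ and $K'$, and take $\Dc$ from Lemma~\ref{lem:dither} for $\Hc_1$. By (E4), discarding $|\Delta-m(N)|>K'\sqrt n$ costs $O(e^{-cK'^2})k_n$. On the remainder, replace the law of $\Delta$ by its Gaussian approximation, and then replace $\Delta$ by $\Delta+w$ with $w$ uniform on $\Dc$. This turns the integral over $\Lambda_1$ into the integral over $\Hc_1$. The density changes by a factor $1+o(1)$, and the exponential in $\chi_t$ by a factor $1+O(\eta)$. An indicator in $\chi_t$ can change only if a coordinate of $u$ that does not vanish on $\Uc_1$ is within $\eta$ of one of its thresholds. By (E1) and (E3), this costs $O(\eta)k_n$. Let $n\to\infty$, and then $\eta\to0$ and $K'\to\infty$.
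\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:order}}\label{app:order}

By Proposition~\ref{prop:com}, we must show that $\mu_n^{-1}\EE_P[f(N)]=\Theta(\Pi_n)$. Since $t\kappa_1\le\kappa_t\le\kappa_1$, the integral over $t$ in \eqref{eq:f} is $\Theta(\min\{1,e^J\kappa_1\})$.

We always have $f\le C\kappa_1^\rho\le n^C$. By \eqref{eq:stirling}, the region $|z|>n^{1/8}$ therefore contributes $o(\Pi_n)$. Elsewhere, Lemma~\ref{lem:inner}(1) shows that $\mu_n^{-1}\PP_P[N=v]f(v)$ is at most an outer envelope. The upper bound follows from (E2).

For the lower bound, consider the points $v=nP+\sqrt n\,z$ with $\ip az=0$ and $|z|\le C$. Apply Lemma~\ref{lem:dither}(2) to $\ip a\cdot$ on the coset of $N_0$. Each such $v$ is within a bounded distance of a count vector $N$ whose cost is $(\eta_0/2)$-interior. This vector has probability at least $cn^{-\ell_2/2}$, and $f(N)\ge c\,\Phi(J(v))$ by Lemma~\ref{lem:inner}(2). Each $N$ arises from a set of points $v$ of bounded volume. Hence
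\[
\mu_n^{-1}\EE_P[f(N)]\ge c\int_{\ip az=0,\ |z|\le C}\Phi(nc_1-\sqrt n\ip iz)\,dz\ge c\,\Pi_n ,
\]
using \eqref{eq:Pi} when $c_2>0$. When $c_2=0$, we have $e^{-nE_r(R_n)}\Pi_n=\min\{1,k_ne^{n(R_n-I)}\}$.

\subsection{Proof of Theorem~\ref{thm:third}}\label{app:third}

We use the parameters at $\rho=0$, so that $P=Q\times W$, and let $N$ have its law under the ensemble. Put $S=\log M+\log k_n-\ip iN$. Let $e(N)$ be the integral over $t$ in \eqref{eq:exact}. Then $e(N)\le Mp_1$, and
\[
1-e(N)\le\int_0^1(1-tp_1)^{M-1}dt\le\frac1{Mp_1}.
\]
For $|z|\le n^{1/8}$, Proposition~\ref{prop:com} and Lemma~\ref{lem:inner} give $e(N)\le Ce^S$. Under either condition for equality they also give $1-e(N)\le Ce^{-S+C|z|^2}$. Here we use the fact that, if $\Ac$ is discrete, every $A\in\Bc_n$ is $1$-interior.

The proofs of (E2) and (E4), with the indicator of a unit interval in place of $\Phi$, give
\[
\PP[S\in[\xi,\xi+1],\ |z|\ge j]\le Cn^{-1/2}e^{-cj^2}\qquad\text{for all }\xi\in\RR,\ j\ge0 .
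\]
Also $\PP[|z|\ge j]\le Ce^{-cj^2}$. Summing over unit intervals of $S$ gives $\pe\le\PP[S\ge0]+O(n^{-1/2})$. Under either condition for equality, we sum over unit intervals of both $S$ and $|z|$ to get
\[
\EE[(1-e(N))\one\{S\ge0\}]\le Cn^{-1/2}\sum_{j\ge0}(1+j)^2e^{-cj^2}+o(n^{-1/2})=O(n^{-1/2}),
\]
so that $\pe=\PP[S\ge0]+O(n^{-1/2})$.

It remains to show that, uniformly in $M$,
\begin{equation}\label{eq:BE}
\PP[S\ge0]=\Qsf\Big(\frac{nI-\log M-\log k_n}{\sqrt{nV}}\Big)+O(n^{-1/2}).
\end{equation}
For $L=0$ this is the Berry--Esseen theorem \cite[Sec.~XVI.5]{Feller}. If $\overline\imath-I$ lies in the span of the costs, then $V=\EE[\var[i(X,Y)|X]]$. Given $\Xv$, the variable $\ip iN$ is a sum of independent bounded terms, with mean $nI+O(1)$ and variance $nV+O(\sqrt n|z_X|)$, where $z_X$ is the input marginal of $z$. For $|z_X|\le n^{1/8}$, the same theorem gives \eqref{eq:BE} conditionally on $\Xv$, with error $O((1+|z_X|)/\sqrt n)$. Averaging and using the tail bound on $|z|$ proves \eqref{eq:BE}. Since $\log k_n=-\frac\gamma2\log n+O(1)$, inverting $\Qsf$ completes the proof.

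\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

By Appendix~\ref{app:order}, it suffices to show that $\mu_n^{-1}\EE_P[f(N)]$ and $\mu_n^{-1}\int\hat f\varphi_{n\Sigma_2}$ differ by $o(\Pi_n)$. Fix $K$ large, then $\eta_1$ small, and then $\eta$ small in terms of both. Take $\Dc$ from Lemma~\ref{lem:dither} for $\Hc_2$ and $\eta$. Write the integral in \eqref{eq:main} over $v=N+w$, with $w$ uniform on $\Dc$. Since $i\to i^*$ and $\Dc$ is bounded, we have $|J(v)-J(N)|\le2\eta$ and $|A(v)-A(N)|\le\eta$ for large $n$.

By (E4), restricting both expressions to $|z(N)|\le K$ costs $O(e^{-cK^2})\Pi_n$. In this region, the density of $N$ is $(1+o(1))\varphi_{n\Sigma_2}(v-nP)$. Both integrands are bounded by $\omega(N)$ for a fixed outer envelope $\omega$. Call the integral of $\omega(N)$ over a set of pairs $(N,w)$ its \emph{mass}. We discard three sets of small mass.

\subsubsection{The transmitted cost crosses the boundary}
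Suppose that exactly one of $A(N)$ and $A(v)$ lies in $\Bc_n$. Then a coordinate of $A(v)$ that does not vanish on $\Uc_2$ is within $\eta$ of an endpoint. By (E1) and (E3), such pairs have mass $O(\eta)\Pi_n$. We may now assume that both costs lie in $\Bc_n$.

\subsubsection{The competing cost crosses the boundary}
By \eqref{eq:mean}, the integrands defining $\hat\kappa_t(N)$ and $\hat\kappa_t(v)$ on $\Hc_1$ are bounded by a single inner envelope. Its center is $n(\Pt-P)$, and its constants depend on $K$. Let $\Xi(v)$ be its integral over those $\Delta$ for which some coordinate $A_l(v)+u_l'$ is within $\eta$ of an endpoint, where $\ip{a_l}\cdot$ does not vanish on $\Uc_2$. Changing $N$ to $v$ moves the Gaussian mean by a bounded amount, and can change $\chi_t$ only for such $\Delta$. Therefore
\[
|\hat\kappa_t(v)-\hat\kappa_t(N)|\le\Xi(v)+o(k_n).
\]
Applying (E1) and (E3) in $v$ for each fixed $\Delta$, and then (E2) in $\Delta$, shows that the integral of $\Xi(v)\omega(N)$ is at most $C_K\eta k_n\Pi_n$. By Markov's inequality, the pairs with $\Xi(v)>\sqrt\eta\,k_n$ have mass at most $C_K\sqrt\eta\,\Pi_n$. For all other pairs, Lemma~\ref{lem:inner} gives
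\begin{equation}\label{eq:close}
\big|\kappa_t(N)-e^{J(v)-J(N)}\hat\kappa_t(v)\big|\le\alpha k_n\quad\text{for all }t,\qquad\text{where }\alpha=C\sqrt\eta .
\end{equation}

\subsubsection{The cost is not interior and $J$ is large}
Consider those $N$ for which $A(N)$ is not $\eta_1$-interior and $k_ne^{J(N)}>\alpha^{-1/2}$. We claim that their mass is $O(\eta_1)\Pi_n$, provided that $\eta$ is small enough.

Take $\Dc'$ from Lemma~\ref{lem:dither} for $\Hc_a$ and $\eta_1$. If $c_2>0$, translate $\Dc'$ along the kernel of $\ip a\cdot$ so that $\ip{i^*}{w'}\ge1$ on $\Dc'$. This preserves the properties in the lemma. For large $n$ we then have $0\le\ip i{w'}\le C'$ on $\Dc'$, where $C'$ depends only on $\eta_1$. Once $\alpha^{-1/2}\ge e^{C'}$, the move from $N$ to $N+w'$ decreases $J$ while keeping $k_ne^J\ge1$, and so does not decrease $\Phi$. If $c_2=0$, the move changes $J$ by only $O(\eta_1)$.

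In both cases $\omega(N)\le\omega'(N+w')$ for large $n$, for an envelope $\omega'$ whose constants do not depend on $\eta_1$. A coordinate of $A(N+w')$ that does not vanish on $\Uc_a$ is within $2\eta_1$ of an endpoint. The claim follows from (E3) for $\Hc_a$.

\subsubsection{The remaining pairs}
Let $g$ and $\hat g$ be the integrals over $t$ in $f(N)$ and $\hat f(v)$, and put $X=k_ne^{J(N)}$. If $X\le\alpha^{-1/2}$, then \eqref{eq:close} gives
\[
|g-\hat g|\le\alpha X\le\sqrt\alpha\min\{1,X\}.
\]
Otherwise $A(N)$ is $\eta_1$-interior, and Lemma~\ref{lem:inner}(2) gives $\kappa_1(N)\ge c'k_n$ with $c'=c'(K,\eta_1)$. For $\alpha\le c'/2$, \eqref{eq:close} gives $e^{J(v)}\hat\kappa_1(v)\ge c'X/2$. Since $\kappa_t\ge t\kappa_1$ and $\hat\kappa_t\ge t\hat\kappa_1$, both $1-g$ and $1-\hat g$ are at most $2/(c'X)\le2\sqrt\alpha/c'$.

The factor $e^{-\rho J-r\cdot A}$ changes by $1+O(\eta)$ between $N$ and $v$. Thus $|f(N)-\hat f(v)|\le C_{K,\eta_1}\eta^{1/4}\Phi(J(N))$ for all remaining pairs. By (E2), the total difference is at most
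\[
\big(Ce^{-cK^2}+C\eta_1+C_{K,\eta_1}\eta^{1/4}+o(1)\big)\Pi_n .
\]
Let $n\to\infty$, and then $\eta\to0$, $\eta_1\to0$ and $K\to\infty$, in this order.

\subsection{Proof of Corollary~\ref{cor:closed}}\label{app:closed}

Under the hypotheses, $\ip d{\Pt-P}=0$ for large $n$, so $T_1m(v)=\sqrt n\,T_1m(z)$. Moreover $\overline k_n=\Theta(k_n)$, and $\chi_t(\cdot,A)$ is bounded by a fixed integrable function on $\Gc$. Dominated convergence in \eqref{eq:khat} gives, uniformly for bounded $z$,
\begin{equation}\label{eq:kclosed}
\hat\kappa_t(v)=\overline k_n\big(\psi_t(A)e^{-\Psi(z)/2}+o(1)\big).
\end{equation}

In part 1, $c_1=0$, $c_2>0$ and $\rho^*\in(0,1)$. The characters of $\Vc_2$ that are trivial on $\Hc_2$ correspond to the functions $\theta_0i^*+\theta\cdot a$ that are constant modulo one on $\Fc$. The non-lattice condition therefore gives $\Hc_2=\Hc_a$. Thus \eqref{eq:main} is an integral over $A$ in a coset of $\Ac$, and a Lebesgue integral over $J$ and the remaining coordinates.

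By (E4) and the exponential decay of $\Phi$, restricting to $|z|\le K$ and $|J+\log k_n|\le K$ causes a relative error that vanishes as $K\to\infty$. For these values of $J$, and for $A\in\Bc_n$, the Gaussian density of $(A,J)$ is $(1+o(1))\varphi_{n\cov_P[a]}(0)/\sqrt{2\pi nc_2}$. The conditional law of $z$ approaches that of $Z$ given $\ip aZ=0$ and $\ip iZ=0$. Substituting \eqref{eq:kclosed} and using
\[
\int_\RR e^{-\rho J}\big(1-\exp(-\kappa e^J)\big)\,dJ=\frac{\Gamma(1-\rho)}\rho\,\kappa^\rho
\]
gives \eqref{eq:above}.

In part 2, $\rho=1$, $\Pi_n=\Theta(k_n)$, and $J\le-cn$ for bounded $z$. Hence $f(N)=(1+o(1))\one\{A\in\Bc_n\}e^{-r\cdot A}\kappa_{1/2}(N)$, which does not involve $J$. We may replace $\Phi$ by the constant $k_n$ in the envelopes, and run the first two steps of Appendix~\ref{app:main} with $\Hc_a$ in place of $\Hc_2$. These steps compare $\kappa_{1/2}(N)$ with $\hat\kappa_{1/2}(v)$ directly, so the last two are not needed. Substituting \eqref{eq:kclosed} and integrating over $z$ given $A$ yields \eqref{eq:below}.

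The formula for $\mu_n$ follows from the first step alone, applied to $\one\{A\in\Bc_n\}$ with $\Hc_a$, $P=Q\times W$ and $\Phi\equiv1$.

\end{document}
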